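\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Laurp}{\mathbb{F}_p(\!(t)\!)}
\newcommand{\sub}{\subseteq}

\title{Locally pro-$p$ contraction groups are nilpotent:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gl\"ockner and Willis proved that locally pro-$p$ contraction groups are
nilpotent. Their proof, also in the form shortened by Beaumont, relies on
the structure theory of contraction groups and on a fixed point theorem for
actions of $\Laurp$. We give a short proof from the definitions which needs
neither. Its main point is that a single finite set meets all cosets of all
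forward images of a given open subgroup of finite index.
\end{abstract}
{\bf Classification:} Primary 22D05; secondary 20E18, 20E36, 20F18\\[3mm]
{\bf Key words:} contraction group; pro-$p$ group; nilpotent group; centre;
finite residual

\section{Introduction}
Let $G$ be a locally compact group with neutral element~$e$, and let $\tau$
be a bicontinuous automorphism of~$G$. One calls $(G,\tau)$ a
\emph{contraction group} if $\lim_{n\to\infty}\tau^n(x)=e$ for each
$x\in G$, and one calls it \emph{locally pro-$p$} if some open subgroup
of~$G$ is pro-$p$. The purpose of this paper is to give a simpler proof of
the following theorem of Gl\"ockner and Willis~\cite{GW3}.

\begin{thmintro}\label{thm:A}
If $(G,\tau)$ is a locally pro-$p$ contraction group, then $G$ is nilpotent.
\end{thmintro}

The proof in~\cite{GW3} first splits $G$ into a $p$-adic Lie group and a
torsion group \cite[Theorem~B]{GW1}. The former is nilpotent by a theorem
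of Wang \cite[Theorem~3.5]{Wang}. The latter, called a \emph{$p$-power
contraction group}, is the subject of \cite[Theorem~A]{GW3}. Using the
classifications of simple and of abelian contraction groups
(\cite[Theorem~A]{GW1} and \cite[Theorem~E]{GW2}), its nilpotency is reduced
to a fixed point theorem for actions of $\Laurp$ on $\Laurp^d$, which is
then proved by computing with infinite block matrices. Beaumont~\cite{Bea}
found a much shorter proof of that fixed point theorem, based on a dichotomy
for infinite-dimensional representations of elementary abelian $p$-groups.
His note leaves the reduction in place, and with it the structure theory.

Here we work in $G$ itself. Apart from generalities on topological and
pro-$p$ groups, we use only Baire's theorem and two facts about a finite
$p$-group: it is nilpotent, and it fixes a non-trivial element whenever it
acts by automorphisms on a non-trivial finite $p$-group.
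Theorem~\ref{thm:A} will be deduced from the next statement.

\begin{thmintro}\label{thm:B}
If $(G,\tau)$ is a locally pro-$p$ contraction group and $G\neq\{e\}$, then
the centre of~$G$ is non-trivial.
\end{thmintro}

The new step is Lemma~\ref{lem:transversal}: for each open subgroup $H$ of
finite index there is a finite set $S$ with $S\tau^i(H)=G$ for \emph{all}
$i\geq0$. Because of this, any one non-trivial element of a suitable compact
normal subgroup which commutes with $S$ can be rescaled to an almost central
element. No commutativity is needed for this step, and so the reduction
described above can be replaced by a short observation on finite quotients,
Lemma~\ref{lem:residual}.

The remaining ingredients are known, and are proved here so that the whole
argument is in view. Lemma~\ref{lem:filtration} goes back to
Siebert~\cite{Sie} and Wang~\cite{Wang}. Lemma~\ref{lem:chain} condenses the
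proof of \cite[Proposition~3.1]{GW1}; {\it cf.}\ also \cite[Lemma~3.5]{GW1}.
The argument for Lemma~\ref{lem:core} is that of
\cite[Proposition~4.1]{GW1} and of Step~1 in~\cite{Bea}. The final passage
from almost fixed points to a fixed point occurs in both \cite{GW3}
and~\cite{Bea}. Beaumont also passes to a finite subgroup of the acting
group. His is a direct summand mapping onto a single finite quotient, and he
needs it to have infinitely many fixed vectors.

Throughout, $(G,\tau)$ is a locally pro-$p$ contraction group, and a
subgroup $H$ is called \emph{stable} if $\tau(H)=H$. We write
$[g,x]=gxg^{-1}x^{-1}$ and $\N=\{0,1,2,\dots\}$.

\section{Reduction of Theorem~\ref{thm:A} to Theorem~\ref{thm:B}}

The reduction only requires that the upper central series of $G$ terminates.
We first fix a filtration of~$G$, to be used in the rest of the paper.

\begin{lemma}\label{lem:filtration}
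There is an open pro-$p$ subgroup $U\leq G$ such that the groups
$U_n:=\tau^n(U)$, $n\in\Z$, satisfy $U_{n+1}\sub U_n$, cover~$G$, and form a
basis of neighbourhoods of~$e$.
\end{lemma}
\begin{proof}
For a compact open subgroup $W$, let $W_-:=\bigcap_{n\in\N}\tau^{-n}(W)$.
This is a closed subgroup of $W$ with $\tau(W_-)\sub W_-$. As $\tau$ is
contractive, $G$ is the increasing union of the groups $\tau^{-n}(W_-)$,
$n\in\N$, and so $W_-$ is open by Baire's theorem. Let $U:=P_-$ for an open
pro-$p$ subgroup~$P$. For any compact open subgroup $W$, compactness gives
$U\sub\tau^{-n}(W_-)$ for some~$n$, whence $U_n\sub W$.
\end{proof}

\begin{lemma}\label{lem:chain}
\begin{itemize}
\item[\rm(a)] Every chain of closed stable subgroups of $G$ is finite.
\item[\rm(b)] If $K\leq G$ is compact and $\tau(K)\sub K$, then $\tau^m(K)$
is open in $K$ for all $m\in\N$.
\end{itemize}
\end{lemma}
\begin{proof}
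For $H\leq G$, consider the subset $\lambda(H):=\{hU_1\mid h\in H\cap U_0\}$
of the finite set $U_0/U_1$. Let $L$ be a stable subgroup and let $H\leq L$
be closed in~$G$, with $\tau(H)\sub H$. We claim that
\begin{equation}\label{eq:leading}
\lambda(H)=\lambda(L)\quad\Longrightarrow\quad L\cap U_0\sub H.
\end{equation}
Indeed, the hypothesis gives $L\cap U_0\sub H(L\cap U_1)$. Applying
$\tau^n$, we get $L\cap U_n\sub H(L\cap U_{n+1})$ for all $n\in\N$. Hence
$L\cap U_0\sub\bigcap_{n\in\N}HU_n=H$.

(a) If $H$ is stable too, then $L\cap U_0\sub H$ implies
$L\cap U_n\sub H$ for all $n\in\Z$, so that $L=H$. Thus $\lambda$ is
injective on each chain of closed stable subgroups.

(b) The increasing union $L:=\bigcup_{n\in\N}\tau^{-n}(K)$ is a stable
subgroup, and $\lambda(L)=\lambda(\tau^{-n}(K))$ for some~$n$.
By~\eqref{eq:leading}, $\tau^{-n}(K)$ is open in~$L$. Since $\tau$ restricts
to a homeomorphism of~$L$, every $\tau^m(K)$ is open in~$L$.
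\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, assuming Theorem~\ref{thm:B}]
The terms $Z_k(G)$ of the upper central series are closed and stable, so
$Z_c(G)=Z_{c+1}(G)$ for some $c$, by Lemma~\ref{lem:chain}(a). With the
automorphism induced by~$\tau$, the quotient $G/Z_c(G)$ is a locally pro-$p$
contraction group with trivial centre. By Theorem~\ref{thm:B}, $G=Z_c(G)$.
\end{proof}

\section{Normal subgroups of a contraction group}

The proof of Theorem~\ref{thm:B} uses two normal subgroups of~$G$. The
first is compact and will contain the central element. The second lets us
regard finitely many elements of $G$ as generating a finite $p$-group.

\subsubsection*{A compact normal subgroup}

\begin{lemma}\label{lem:core}
Let $R\neq\{e\}$ be a closed stable normal subgroup of~$G$. Then $R\cap U$
contains a compact subgroup $K\neq\{e\}$ which is normal in $G$ and
satisfies $\tau(K)\sub K$.
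\end{lemma}
\begin{proof}
For $n\in\N$, let $K_n:=\bigcap_{g\in U_{-n}}g(R\cap U)g^{-1}$, the largest
subgroup of $R\cap U$ normalised by~$U_{-n}$. As $[U_{-n}:U]$ is finite,
this is a finite intersection. So $K_n$ is compact and open in~$R$, and it
is non-trivial because it contains $\tau^k(x)$ for any $x\in R$ and all
large~$k$.

Suppose that $K_n\sub U_1$. Then $\tau^{-1}(K_n)$ lies in $R\cap U$ and is
normalised by $U_{-n-1}\supseteq U_{-n}$, so $\tau^{-1}(K_n)\sub K_n$. This
gives $K_n\sub\bigcap_{k\in\N}\tau^k(K_n)=\{e\}$, a contradiction. The
compact sets $K_n\setminus U_1$ are therefore non-empty. As they decrease,
$K:=\bigcap_{n\in\N}K_n$ is non-trivial. It is the largest subgroup of
$R\cap U$ which is normal in~$G$, and hence contains $\tau(K)$.
\end{proof}

\subsubsection*{The finite residual}

\begin{lemma}\label{lem:residual}
Let $R$ be the intersection of all open normal subgroups of finite index
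in~$G$, a closed stable normal subgroup. Then $G/R$ is nilpotent, and its
finitely generated subgroups are finite $p$-groups.
\end{lemma}
\begin{proof}
For each open normal subgroup $H$ of finite index, the subgroup
$R_H:=\bigcap_{n\in\Z}\tau^n(H)$ is closed and stable, and contains~$R$. By
Lemma~\ref{lem:chain}(a), we may choose $H$ such that $R_H$ is minimal. Then
$R_H=R_{H\cap H'}\sub H'$ for every open normal subgroup $H'$ of finite
index, whence $R_H=R$. The finite group $Q:=G/H$ is the image of some~$U_n$
and thus a $p$-group, and
\[
G/R\to Q^{\Z},\qquad gR\mapsto(\tau^n(g)H)_{n\in\Z}
\]
is an injective homomorphism. Hence $G/R$ is nilpotent. A finitely generated
subgroup of $Q^{\Z}$ has only finitely many homomorphisms to~$Q$, so
finitely many coordinates separate its elements. It is therefore a finite
$p$-group.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

We shall find a non-trivial element commuting with any given finite set, and
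then one commuting with all of~$G$. The following lemma supplies the finite
sets which make the second step possible.

\subsubsection*{A lemma on coset representatives}

\begin{lemma}\label{lem:transversal}
For each open subgroup $H\leq G$ of finite index, there is a finite set
$S\sub G$ such that $S\tau^i(H)=G$ for all $i\in\N$.
\end{lemma}
\begin{proof}
Choose $a\in\Z$ with $U_aH=G$, and then $n\geq1$ with $U_{a+n}\sub H$. Put
$V:=U_a$ and $\sigma:=\tau^n$. For all $j\in\N$ we then have
\begin{equation}\label{eq:triangular}
\sigma^j(V)\sigma^j(H)=G\qquad\mbox{and}\qquad
\sigma^j(V)\sub V\cap\sigma^k(H)\quad(0\leq k<j).
\end{equation}
Let $C$ be a left coset of~$H$. We claim that the compact sets
$V\cap\sigma^j(C)$, $j\in\N$, have a common point. Suppose that $s\in V$
lies in $\sigma^k(C)$ for $0\leq k<j$. By the first part
of~\eqref{eq:triangular}, there is $v\in\sigma^j(V)$ with
$sv\in\sigma^j(C)$. By the second part, $sv$ still lies in $V$ and in
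$\sigma^k(C)$ for $0\leq k<j$. The claim follows by induction and
compactness.

Choosing one such point for each coset~$C$, we obtain a finite set $T$ with
$T\tau^{jn}(H)=G$ for all $j\in\N$. Now take
$S:=T\cup\tau(T)\cup\dots\cup\tau^{n-1}(T)$.
\end{proof}

\subsubsection*{Commuting with a finite set}

Let $G\neq\{e\}$ and let $R$ be as in Lemma~\ref{lem:residual}. If
$R=\{e\}$, then $G$ is nilpotent and Theorem~\ref{thm:B} holds. We therefore
assume that $R\neq\{e\}$, and take $K\leq R\cap U$ as in
Lemma~\ref{lem:core}. Note that $\bigcap_{m\in\N}\tau^m(K)=\{e\}$.

By Lemma~\ref{lem:chain}(b), the group $K/\tau^m(K)$ is finite and discrete
for each $m\in\N$. The conjugation action of $G$ on it is continuous, so its
kernel $H_m$ is an open normal subgroup of finite index. Thus $R\sub H_m$
for all~$m$, which means that $R$ commutes with~$K$. In other words, $K$
lies in the centre $Z(R)$ of~$R$, which is an abelian stable normal subgroup
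of~$G$.

\begin{lemma}\label{lem:finite}
For each finite set $S\sub G$, some $x\in K\setminus\{e\}$ commutes with all
elements of~$S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:residual}, $F:=\langle S\rangle R/R$ is a finite
$p$-group. It acts on $Z(R)$ by conjugation and preserves~$K$. If the
abelian pro-$p$ group $K$ has a non-trivial element of finite order, then
the $F$-orbit of that element generates a non-trivial finite $p$-group, in
which $F$ fixes some $x\neq e$.

Otherwise $K$ is torsion-free. Let $g_1R,\dots,g_rR$ be the elements of~$F$,
and pick $z\in K\setminus\{e\}$. For each $n\in\N$, the product
\[
x_n:=\prod_{j=1}^r g_j\,\tau^{-n}(z)\,g_j^{-1}\in\tau^{-n}(K)\sub Z(R)
\]
is fixed by~$F$. As $n\to\infty$,
\[
\tau^n(x_n)=\prod_{j=1}^r\tau^n(g_j)\,z\,\tau^n(g_j)^{-1}\to z^r\neq e,
\]
so $x_n\neq e$ for some~$n$. Since $K$ has finite index in the torsion-free
group $\tau^{-n}(K)$, some power $x$ of $x_n$ lies in $K\setminus\{e\}$.
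\end{proof}

\subsubsection*{Commuting with the whole group}

As $\tau(K)$ is open in~$K$, the sets
\[
Y_m:=\{y\in K\setminus\tau(K)\mid[g,y]\in\tau^m(K)\mbox{ for all }g\in G\}
\qquad(m\in\N)
\]
are compact, and they decrease with~$m$. To see that $Y_m$ is non-empty,
let $S$ be the finite set which Lemma~\ref{lem:transversal} provides
for~$H_m$. By Lemma~\ref{lem:finite}, some $x\in K\setminus\{e\}$ commutes
with~$S$. Write $x=\tau^i(y)$ with $i\in\N$ and $y\in K\setminus\tau(K)$.
Then $y$ commutes with $\tau^{-i}(S)$. The coset $y\tau^m(K)$ is thus fixed
under conjugation by $\tau^{-i}(S)$ as well as by~$H_m$, and
\[
\tau^{-i}(S)H_m=\tau^{-i}\bigl(S\tau^i(H_m)\bigr)=G.
\]
Hence $y\in Y_m$.

By compactness, there is $y\in\bigcap_{m\in\N}Y_m$. Then $y\neq e$, and
$[g,y]\in\bigcap_{m\in\N}\tau^m(K)=\{e\}$ for all $g\in G$. This proves
Theorem~\ref{thm:B}, and with it Theorem~\ref{thm:A}.\qed

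\begin{remark}
The fixed point theorem \cite[Theorem~B]{GW3} is recovered as follows. Let
$\Laurp$ act continuously by automorphisms on $N:=\Laurp^d$, where $d\geq1$,
in such a way that $(tf)\cdot(t\xi)=t(f\cdot\xi)$ for all $f\in\Laurp$ and
$\xi\in N$. Multiplication by $t$ in both factors is a contractive
automorphism of $G:=N\rtimes\Laurp$. This totally disconnected, locally
compact group has exponent dividing~$p^2$, so it is locally pro-$p$. By
Theorem~\ref{thm:A} it is nilpotent. Hence its normal subgroup $N$ contains
a non-zero central element, that is, a non-zero fixed vector.

For this theorem alone, which is the part of the proof treated
in~\cite{Bea}, one can simply run the argument of this section with $N$ in
place of~$R$. Indeed, $N$ is abelian and $G/N$ is elementary abelian, so
neither Lemma~\ref{lem:residual} nor the second paragraph of the proof of
Lemma~\ref{lem:finite} is then needed.
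\end{remark}

\begin{remark}
If $[U:\tau(U)]=p^d$, then the nilpotency class of $G$ is at most~$d$. In
the notation of the proof of Lemma~\ref{lem:chain}, the number
$|\lambda(H)|=[H\cap U_0:H\cap U_1]$ is a power of $p$ not exceeding $p^d$
for each closed subgroup~$H$, and it increases strictly along the upper
central series until $G$ is reached. Given Theorem~\ref{thm:A}, this bound
also follows from \cite[Lemma~3.5]{GW1}.
\end{remark}

\begin{thebibliography}{9}
\bibitem{Bea}
A. Beaumont, \emph{On the nilpotency of locally pro-$p$ contraction groups},
C. R. Math. Acad. Sci. Paris {\bf 363} (2025), 267--270; arXiv:2410.15085.
\bibitem{GW1}
H. Gl\"ockner and G. A. Willis, \emph{Classification of the simple factors
appearing in composition series of totally disconnected contraction groups},
J. Reine Angew. Math. {\bf 643} (2010), 141--169; arXiv:math/0604062.
\bibitem{GW2}
H. Gl\"ockner and G. A. Willis, \emph{Decompositions of locally compact
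contraction groups, series and extensions}, J. Algebra {\bf 570} (2021),
164--214; arXiv:1804.01267.
\bibitem{GW3}
H. Gl\"ockner and G. A. Willis, \emph{Locally pro-$p$ contraction groups are
nilpotent}, J. Reine Angew. Math. {\bf 781} (2021), 85--103;
arXiv:2006.10999.
\bibitem{Sie}
E. Siebert, \emph{Contractive automorphisms on locally compact groups},
Math. Z. {\bf 191} (1986), 73--90.
\bibitem{Wang}
J. S. P. Wang, \emph{The Mautner phenomenon for $p$-adic Lie groups},
Math. Z. {\bf 185} (1984), 403--412.
\end{thebibliography}
\end{document}
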